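\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\wU}{\widetilde{U}}

\title{A note on column selection by maximizing a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Youssef selects almost as many columns of a matrix as its stable rank, so that after normalization their singular values are bounded from above and from below. We give a short proof, with the same constants. We take a set of columns which maximizes a product of two determinants, weighted by the size of the set, and compare it with the sets obtained by deleting or adding one column. The only tool is the Schur complement. The argument also gives a deterministic polynomial time algorithm, and a short proof of the Bourgain--Tzafriri theorem on square submatrices of small norm.
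\end{abstract}

\maketitle

\section{Introduction}

Consider an $n\times m$ matrix $U\neq 0$, with operator norm $\|U\|$ and Hilbert--Schmidt norm $\|U\|_{\HS}$. Its stable rank is the number
$$
r=\frac{\|U\|_{\HS}^2}{\|U\|^2}.
$$
Zero columns affect neither norm, and we discard them. We write $\wU$ for the matrix with columns $Ue_j/\|Ue_j\|_2$. For $\sigma\subset\{1,\dots,m\}$, we write $P_\sigma$ for the coordinate projection onto $\mathbb{R}^\sigma$, and $\wU_\sigma=\wU P_\sigma^t$ for the submatrix formed by the columns in $\sigma$.

We look for a set $\sigma$ of size close to $r$ such that the extreme singular values $s_{\min}(\wU_\sigma)$ and $s_{\max}(\wU_\sigma)$ are both under control. The subject starts with the restricted invertibility principle of Bourgain and Tzafriri \cite{BT}, which concerns the first of them.

\begin{theoremA}
There is an absolute constant $c_0>0$ such that every $n\times n$ matrix $U$ with unit columns admits a set $\sigma$ with $|\sigma|\geqslant c_0r$ and $s_{\min}(U_\sigma)\geqslant c_0$.
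\end{theoremA}

Vershynin \cite{V} allowed arbitrary columns, brought the size close to $r$, and bounded both ends of the spectrum. In matrix form his result is as follows.

\begin{theoremB}
For each $\varepsilon\in(0,1)$ there is $C(\varepsilon)$ such that every matrix $U$ admits a set $\sigma$ with $|\sigma|\geqslant(1-\varepsilon)r$ and
$$
C(\varepsilon)^{-1}\leqslant s_{\min}(\wU_\sigma)\leqslant s_{\max}(\wU_\sigma)\leqslant C(\varepsilon).
$$
\end{theoremB}

Spielman and Srivastava \cite{SS} later treated the lower bound by the barrier method of \cite{BSS}, with a much better dependence on $\varepsilon$; see \cite{Y1} for normalized columns. Youssef \cite{Y2} then obtained both bounds together. His theorem is the one we prove here.

\begin{theo}[Youssef]\label{main}
For every $n\times m$ matrix $U$ and every $\varepsilon\in(0,1)$, some set $\sigma\subset\{1,\dots,m\}$ satisfies
$$
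|\sigma|\geqslant(1-\varepsilon)^2\frac{\|U\|_{\HS}^2}{\|U\|^2}
$$
and
$$
\frac{\varepsilon}{2-\varepsilon}\leqslant s_{\min}(\wU_\sigma)\leqslant s_{\max}(\wU_\sigma)\leqslant\frac{2-\varepsilon}{\varepsilon}.
$$
\end{theo}

The proof in \cite{Y2} builds a weighted sum of rank one matrices by induction. It moves two barriers, maintains two potentials, follows the kernel of the sum, and finally estimates the weights in order to remove them. We know of no other proof of the full statement. The interlacing argument of \cite{MSS3} controls only the smallest singular value. The elementary argument of Chr\'etien and Darses \cite{CD} controls both, but it is for unit columns and loses a logarithmic factor in $|\sigma|$.

Our proof needs no induction, no moving barrier and no weights on the selected columns. We fix the interval in which the spectrum has to lie, and choose $\sigma$ in one step by maximizing a product of two determinants, with a constant reward for each column. Since deleting a column does not help, the traces of two resolvents are at most a constant times $|\sigma|$. Since adding a column does not help, the same traces are large. Comparing the two estimates gives the theorem.

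Several ingredients come from earlier work. Testing a maximal determinant against small changes goes back to Auerbach and John. It underlies rank-revealing factorizations \cite{GE}, and was recently used for Banach--Mazur distances by Friedland, Naor and Youssef \cite{FNY}. Averaging a lower and an upper quadratic form over the columns is taken from \cite{BSS,SS,Y2}, and bordering the Gram matrix by one column is the basic step of \cite{CD}. A product of two determinants, factored by Schur complements, serves as a substitute for the operator norm in the work of Akbas and Sra \cite[Section 2]{AS} on matrix discrepancy. What we have not found elsewhere is the use of the reward and of deletions to obtain the resolvent bounds, which the barrier method has to carry through its induction.

A different choice of parameters gives almost isometric submatrices. The constant in \cite[Corollary 1.2]{Y2} is $1/9$.

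\begin{coro}\label{small}
For every matrix $U$ and every $\varepsilon\in(0,1)$, there is a set $\sigma$ with $|\sigma|\geqslant\varepsilon^2r/6$ such that all singular values of $\wU_\sigma$ lie in $[1-\varepsilon,1+\varepsilon]$.
\end{coro}

Youssef also deduced from Theorem~\ref{main} the Hermitian case of the next result of Bourgain and Tzafriri, for which Naor \cite{N} had asked for a proof in the style of \cite{BSS}.

\begin{theoremC}
There is an absolute constant $c_1>0$ with the following property. If $T$ is a complex $n\times n$ matrix with zero diagonal and $\varepsilon\in(0,1)$, then $\|P_\sigma TP_\sigma^*\|\leqslant\varepsilon\|T\|$ for some $\sigma$ with $|\sigma|\geqslant c_1\varepsilon^2n$.
\end{theoremC}

Section 2 contains the whole proof of Theorem~\ref{main} and of Corollary~\ref{small}. The remaining sections are complements: Section 3 turns the proof into an algorithm, and Section 4 applies the same argument to Theorem C, for all matrices.

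\section{Proof of Theorem~\ref{main}}

We first recall the Schur complement formula. The empty matrix is considered positive definite, with determinant $1$.

\begin{lem}\label{schur}
Let $M$ be positive definite and $N=\begin{pmatrix}M&g\\ g^t&1\end{pmatrix}$. Then
$$
\det N=(1-g^tM^{-1}g)\det M,
$$
and $N$ is positive definite if and only if $g^tM^{-1}g<1$. In that case the last diagonal entry of $N^{-1}$ equals $\det M/\det N$, which is at least $1$.
\end{lem}

\begin{proof}
We have $N=B^t\begin{pmatrix}M&0\\0&1-g^tM^{-1}g\end{pmatrix}B$ with $B=\begin{pmatrix}\Id&M^{-1}g\\0&1\end{pmatrix}$. This gives the first two claims, and the last one follows by Cramer's rule.
\end{proof}

Fix $s>0$ and $c\in(0,1)$, to be chosen at the end. For $\sigma\subset\{1,\dots,m\}$ put
$$
G_\sigma=\wU_\sigma^t\wU_\sigma,\qquad L_\sigma=(1+s)G_\sigma-s\,\Id,\qquad R_\sigma=(1+s)\Id-sG_\sigma .
$$
All three matrices have ones on the diagonal.

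\begin{defi}
A set $\sigma$ is admissible if $L_\sigma$ and $R_\sigma$ are positive definite, that is, if the eigenvalues of $G_\sigma$ lie strictly between $\frac{s}{1+s}$ and $\frac{1+s}{s}$. Its score is then
$$
\Phi(\sigma)=c^{-|\sigma|}\det L_\sigma\,\det R_\sigma .
$$
\end{defi}

Let $\sigma$ be an admissible set of maximal score. It is nonempty, because singletons are admissible and have score $1/c>1=\Phi(\emptyset)$. Write $k=|\sigma|$, and write $G,L,R$ for $G_\sigma,L_\sigma,R_\sigma$.

\medskip
\noindent\emph{Deleting a column.} For $i\in\sigma$ the set $\sigma\setminus\{i\}$ is admissible, so by Lemma~\ref{schur},
$$
c\,(L^{-1})_{ii}(R^{-1})_{ii}=\frac{\Phi(\sigma\setminus\{i\})}{\Phi(\sigma)}\leqslant1 .
$$
Both diagonal entries are at least $1$, hence both are at most $1/c$. Therefore
\begin{equation}\label{delete}
\Tr(L^{-1}+R^{-1})\leqslant\frac{2k}{c}.
\end{equation}

\medskip
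\noindent\emph{Adding a column.} For $j\leqslant m$ set
$$
g_j=\wU_\sigma^t\wU e_j,\qquad x_j=(1+s)^2g_j^tL^{-1}g_j\geqslant0,\qquad y_j=s^2g_j^tR^{-1}g_j\geqslant0 .
$$
We claim that
\begin{equation}\label{add}
x_j+y_j\geqslant1-c\qquad\text{for all }j\leqslant m.
\end{equation}
If $j\in\sigma$, then $(1+s)g_j=(L+s\,\Id)e_j$, so $x_j=1+2s+s^2(L^{-1})_{jj}>1$. If $j\notin\sigma$, we may assume $x_j,y_j<1$. Adding $j$ borders $L$ by $(1+s)g_j$ and $R$ by $-sg_j$. By Lemma~\ref{schur}, the set $\sigma\cup\{j\}$ is admissible and
$$
1-x_j-y_j\leqslant(1-x_j)(1-y_j)=c\,\frac{\Phi(\sigma\cup\{j\})}{\Phi(\sigma)}\leqslant c .
$$
This proves \eqref{add}.

\medskip
\noindent\emph{Averaging.} The numbers $p_j=\|Ue_j\|_2^2/\|U\|_{\HS}^2$ sum to $1$, and
$$
\sum_{j\leqslant m}p_j\,g_jg_j^t=\frac{\wU_\sigma^t\,UU^t\,\wU_\sigma}{\|U\|_{\HS}^2}\preceq\frac{G}{r}.
$$
Average \eqref{add} against $(p_j)$, then substitute $(1+s)G=L+s\,\Id$ and $sG=(1+s)\Id-R$. This gives
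$$
(1-c)\,r\leqslant\Tr\big((1+s)^2GL^{-1}+s^2GR^{-1}\big)=k+s(1+s)\Tr(L^{-1}+R^{-1}).
$$
By \eqref{delete} we conclude that
\begin{equation}\label{size}
(1-c)\,r\leqslant k\left(1+\frac{2s(1+s)}{c}\right).
\end{equation}

Now take
\begin{equation}\label{param}
s=\frac{\varepsilon^2}{4(1-\varepsilon)},\qquad c=\frac{\varepsilon(2-\varepsilon)}{2}.
\end{equation}
Then $\frac{s}{1+s}=\big(\frac{\varepsilon}{2-\varepsilon}\big)^2$, so admissibility gives the required bounds on the singular values of $\wU_\sigma$. Moreover $1-2c=(1-\varepsilon)^2$ and $4s(1+s)=\frac{c^2}{1-2c}$, so
\begin{equation}\label{ident}
1+\frac{4s(1+s)}{c}=\frac{1-c}{1-2c}.
\end{equation}
Thus \eqref{size} yields $k\geqslant(1-2c)r=(1-\varepsilon)^2r$, and Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{small}]
Take instead $c=\frac12$ and $s=\frac{1}{\varepsilon(2+\varepsilon)}$. Then $\frac{1+s}{s}=(1+\varepsilon)^2$, so the singular values lie between $(1+\varepsilon)^{-1}\geqslant1-\varepsilon$ and $1+\varepsilon$. Since $1+2s\leqslant\frac{5}{3\varepsilon}$, inequality \eqref{size} gives
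$$
k\geqslant\frac{r}{2(1+2s)^2}\geqslant\frac{9\varepsilon^2r}{50}\geqslant\frac{\varepsilon^2r}{6}.\qedhere
$$
\end{proof}

\begin{Rq}
If $R_\sigma$ is omitted throughout, \eqref{size} becomes $(1-c)r\leqslant k(1+s)(1+s/c)$. For $s=\frac{\varepsilon^2}{1-\varepsilon^2}$ and $c=\frac{\varepsilon}{1+\varepsilon}$ we get $k\geqslant(1-\varepsilon)^2r$ and $s_{\min}(\wU_\sigma)>\varepsilon$. This is restricted invertibility for normalized columns, with the constants of \cite{SS,Y1}.
\end{Rq}

\section{Finding the columns in polynomial time}

The proof in \cite{Y2} is constructive, and this feature is not lost. We only compared $\sigma$ with its neighbors, and \eqref{ident} leaves a factor $2$ to spare. We can therefore use a local search with a tolerance, a standard device (see \cite{FMV,GE}).

Take $s$ and $c$ as in \eqref{param}. Start from a singleton and, as long as possible, make one of the following moves:
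\begin{itemize}
\item add an index, if the new set is admissible and has a larger score;
\item delete an index, if this at least doubles the score.
\end{itemize}
By Lemma~\ref{schur}, finding a move takes two matrix inversions and the evaluation of $2m$ quadratic forms.

\begin{prop}\label{algo}
The search stops after at most $n\big(1+2\log_2(2/\varepsilon)\big)$ moves, at a set satisfying the conclusion of Theorem~\ref{main}.
\end{prop}

\begin{proof}
An admissible set consists of linearly independent columns, so it has at most $n$ elements. Its two determinants are at most $1$, by Lemma~\ref{schur} and induction. The score thus increases from $1/c$ and never exceeds $c^{-n}\leqslant(2/\varepsilon)^n$. Hence there are at most $n\log_2(2/\varepsilon)$ deletions, and the additions outnumber them by at most $n$.

The final set satisfies \eqref{add}, and it satisfies \eqref{delete} with $4k/c$ in place of $2k/c$. So \eqref{size} holds with $4s(1+s)$ in place of $2s(1+s)$, and \eqref{ident} still gives $k\geqslant(1-\varepsilon)^2r$.
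\end{proof}

The applications to contact points and to column paving in \cite[Sections 3 and 4]{Y2} use only the statement of Theorem~\ref{main}. They can therefore be carried out with this algorithm.

\section{Square submatrices of small norm}

Lemma~\ref{schur} and Section 2 remain valid over $\mathbb{C}$, with adjoints in place of transposes. Using four determinants instead of two, we obtain Theorem C directly. Far stronger paving results are now available, including algorithmic ones \cite{MSS2,EJ}; the interest of the proof below is its length.

\begin{prop}
Theorem C holds with $c_1=1/41$.
\end{prop}

\begin{proof}
We may assume $\|T\|=1$. Let $H_1,\dots,H_4$ be the matrices $\pm\frac12(T+T^*)$ and $\pm\frac{1}{2\mathrm{i}}(T-T^*)$. They are Hermitian, with zero diagonal and norm at most $1$. Among the sets $\sigma$ for which the four matrices
$$
M_l=\Id+\frac{2}{\varepsilon}P_\sigma H_lP_\sigma^*
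$$
are positive definite, choose one which maximizes $2^{|\sigma|}\prod_l\det M_l$, and put $k=|\sigma|$. Each $P_\sigma H_lP_\sigma^*$ has norm at most $\varepsilon/2$, so $\|P_\sigma TP_\sigma^*\|\leqslant\varepsilon$.

Deleting $i\in\sigma$ shows that $\prod_l(M_l^{-1})_{ii}\leqslant2$. The four factors are at least $1$, so their sum is at most $5$, and $\sum_l\Tr M_l^{-1}\leqslant5k$.

For $j\notin\sigma$, put $g_{l,j}=\frac2\varepsilon P_\sigma H_le_j$ and $x_{l,j}=g_{l,j}^*M_l^{-1}g_{l,j}$. Either some $x_{l,j}$ is at least $1$, or adding $j$ shows that $1-\sum_lx_{l,j}\leqslant\prod_l(1-x_{l,j})\leqslant\frac12$. In both cases $\sum_lx_{l,j}\geqslant\frac12$. Since $\sum_{j\notin\sigma}g_{l,j}g_{l,j}^*\preceq4\varepsilon^{-2}\Id$, summing over $j\notin\sigma$ gives
$$
\frac{n-k}{2}\leqslant\frac{4}{\varepsilon^2}\sum_l\Tr M_l^{-1}\leqslant\frac{20k}{\varepsilon^2}.
$$
Hence $n\leqslant41k/\varepsilon^2$.
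\end{proof}

The search of Section 3 applies here as well. The score stays between $2$ and $2^n$, so there are at most $3n$ moves. At the final set the bound $5k$ becomes $7k$, which gives Theorem C with $c_1=1/57$ by a deterministic polynomial time algorithm.

\end{document}
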